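\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^{n+1}_+}
\newcommand{\cRp}{\overline{\mathbb R^{n+1}_+}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{The sharp Liouville theorem for a degenerate elliptic equation and an application to self-similar blow-up}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all nonnegative solutions of $yu_{yy}+au_y+\Delta_xu+u^\alpha=0$ in a half space that are regular up to the boundary, for every $a>0$ and every subcritical or critical $\alpha$, with no condition at infinity. Subcritical solutions vanish. The critical solutions are the standard bubbles if and only if $a\ge\frac12$. For $0<a<\frac12$ there is, up to translation and scaling, exactly one solution in each of infinitely many nodal classes. As an application, we prove that the self-similar wave profiles of Bizo\'n--Maison--Wasserman are unique in their nodal classes and nondegenerate.
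\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{main}
\begin{cases}
yu_{yy}+au_y+\Delta_xu+u^\alpha=0\quad\text{in }\Rp=\{(x,y):x\in\R^n,\ y>0\},\\
u\ge0,\quad u\in C^2(\Rp)\cap C(\cRp),
\end{cases}
\end{equation}
where $n\ge1$, $a>0$ and $\alpha>1$. We call a solution \emph{regular} if
\begin{equation}\label{flux}
y^au_y\to0\quad\text{as }y\to0,\text{ locally uniformly in }x.
\end{equation}
Every solution in $C^1(\cRp)$ is regular, and for $a\ge1$ every solution of \eqref{main} is regular (Lemma \ref{grad}). We write
\[
N=n+2a,\qquad m=\frac{N-2}2,\qquad
\alpha^*=\frac{N+2}{N-2}\ \text{ if }N>2,\qquad \alpha^*=\infty\ \text{ if }N\le2 .
\]
In the variable $t=2\sqrt y$ the operator becomes $\Delta_{x,t}+\frac{2a-1}t\partial_t$. When $2a$ is an integer, \eqref{main} is therefore the equation $\Delta u+u^\alpha=0$ in $\R^N$ for functions that are radial in $2a$ of the variables. By Gidas--Spruck \cite{GS} this equation has no positive solution if $\alpha<\alpha^*$. By Caffarelli--Gidas--Spruck \cite{CGS} its positive solutions for $\alpha=\alpha^*$ are the bubbles, which in our variables read
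\begin{equation}\label{bubble}
u(x,y)=\left(\frac{\lambda\sqrt{N(N-2)}}{\lambda^2+4y+|x-x_0|^2}\right)^{m},\qquad\lambda>0,\ x_0\in\R^n .
\end{equation}

Huang \cite{H} proved both statements for real $a>1$ and $u\in C^2(\cRp)$. Huang and Li \cite{HL} treated $a\ge1$, together with powers of the operator. These proofs use moving planes after adding a space variable, which lowers $a$ by $\frac12$. Dou, Sun, Wang and Zhu \cite{DSWZ} studied a larger family of critical weighted equations. For \eqref{main}, their theorem says that positive solutions of finite energy are bubbles if $n\ge2$ and $a>\frac12$, or if $n=1$ and $2a-1\ge\sqrt2$. For the linear equation see Wang and Zhu \cite{WZ}.

We settle the whole range $a>0$. The answer changes at $a=\frac12$, and to describe it we need the equation
\begin{equation}\label{prof}
(1-\rho^2)v''+\Big(\frac n\rho-2(m+1)\rho\Big)v'-m(m+1)v+|v|^{2/m}v=0,\qquad0<\rho<1 .
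\end{equation}
A positive solution $v\in C^2([0,1])$ of \eqref{prof} will be called a \emph{profile}. The constant $v_0=(m(m+1))^{m/2}$ is a profile. For $a<\frac12$ there is also the singular solution
\[
v_\infty(\rho)=\mu^{m/2}\rho^{-m},\qquad\mu=m(n-1-m).
\]

\begin{theorem}\label{thm1}
Let $n\ge1$ and $a>0$.
\begin{itemize}
\item[(1)] If $1<\alpha<\alpha^*$, the only regular solution of \eqref{main} is $u\equiv0$.
\item[(2)] If $\alpha=\alpha^*<\infty$ and $a\ge\frac12$, the nonzero regular solutions are exactly the bubbles \eqref{bubble}.
\item[(3)] Let $\alpha=\alpha^*<\infty$ and $0<a<\frac12$. For each integer $k\ge0$ there is exactly one profile $v_k$ such that $v_k-v_\infty$ has $k+1$ zeros in $(0,1)$. The nonzero regular solutions are exactly the functions
\begin{equation}\label{family}
\begin{gathered}
u(x,y)=\left(\frac{2\lambda}{\lambda^2+4y+|x-x_0|^2}\right)^mv(\rho),\\
\rho^2=1-\frac{16\lambda^2y}{(\lambda^2+4y+|x-x_0|^2)^2},
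\end{gathered}
\end{equation}
with $v=v_k$, $k\ge0$, $\lambda>0$ and $x_0\in\R^n$. Different triples $(k,\lambda,x_0)$ give different solutions, and $k=0$ gives the bubbles.
\end{itemize}
\end{theorem}

The solutions in (3) belong to $C^\infty(\cRp)$ and lie between two positive multiples of a bubble. So no assumption of smoothness, or of decay at the rate of a bubble, can extend (2) below $a=\frac12$. The range of exponents in (1) is optimal: for $\alpha\ge\alpha^*$ the classical positive solution of $Q''+\frac{N-1}sQ'+Q^\alpha=0$ gives the solution $Q(\sqrt{|x|^2+4y})$. The exact range of $a$ is as follows.

\begin{theorem}\label{thm2}
If $a=0$ and $1<\alpha<\alpha^*$, every solution $u\in C^2(\cRp)$ of \eqref{main} vanishes. For every $a<0$ and $n\ge3$ there is a positive smooth solution with $\alpha=\frac{n+2}{n-2}<\alpha^*$.
\end{theorem}

Our application concerns the focusing wave equation
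\[
\partial_s^2\phi-\Delta\phi=|\phi|^{\alpha-1}\phi\quad\text{in }\R\times\R^{n+1}.
\]
With $m=\frac2{\alpha-1}$, the function $\phi=(T-s)^{-m}v(|X|/(T-s))$ solves it in a backward light cone precisely when $v$ solves \eqref{prof}. In this context \eqref{prof} goes back to Kavian and Weissler \cite{KW}. The condition $0<a<\frac12$ becomes
\begin{equation}\label{range}
1+\frac4{n-1}<\alpha<1+\frac4{n-2},\qquad n\ge2,
\end{equation}
with no upper bound if $n=2$. In three space dimensions this is the whole energy-supercritical range. The \emph{existence} of a profile in each nodal class is known. It is due to Bizo\'n, Maison and Wasserman \cite{BMW} for $n=2$ and odd $\alpha\ge7$, and to Dai and Duyckaerts \cite{DD} in the range \eqref{range}; see also Kim \cite{Kim} for profiles of large index. Uniqueness within a nodal class was observed numerically in \cite[Section 3]{BMW}, where it is noted that the existence proof does not give it.

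\begin{theorem}\label{thm3}
Assume \eqref{range} and let $m=\frac2{\alpha-1}$. The nonzero solutions of \eqref{prof} in $C^2([0,1])$ are exactly $\pm v_k$, $k\ge0$, where $v_k$ is the unique profile meeting $v_\infty$ exactly $k+1$ times. The values $v_k(0)$ increase strictly to infinity. The linearization of \eqref{prof} at $v_k$ has no nonzero solution in $C^2([0,1])$.
\end{theorem}

We first use the method of moving spheres of Li--Zhu \cite{LZhu} and Li--Zhang \cite{LZ}, which needs no additional variable. It gives (1) and reduces the critical case to an ordinary differential equation; for finite energy solutions such a reduction was made in \cite{DSWZ}. The main difficulty is the uniqueness in (3). As in the work of Coffman \cite{Co} and Kwong \cite{Kw}, we study the derivative of a solution with respect to the shooting parameter. Here that derivative must be controlled through an arbitrary number of oscillations. The new ingredient is an explicit invariant region for an associated Riccati equation (Lemma \ref{cone}).

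Section 2 contains a maximum principle and gradient estimates valid for all $a>0$. In Section 3 we prove Theorems \ref{thm1} and \ref{thm2}, taking the list of profiles from Theorem \ref{thm3}. That theorem is proved in Section 4. Some elementary inequalities are left to the Appendix.

\section{Preliminary Results}

Set $t=2\sqrt y$, $X=(x,t)$, $U(X)=u(x,y)$ and
\[
A=2a-1>-1,\qquad L=\Delta_X+\frac At\partial_t=t^{-A}\operatorname{div}(t^A\nabla\,\cdot\,).
\]
Let $\Omega$ be relatively open in $\cRp$. We call $V$ \emph{admissible} in $\Omega$ if $V\in C(\Omega)\cap C^2(\Omega\cap\{t>0\})$ and $t^AV_t$ extends continuously by $0$ to $\Omega\cap\{t=0\}$. Smooth functions of $(x,t^2)$ are admissible because $A>-1$. Regular solutions of \eqref{main} correspond to nonnegative admissible solutions of $LU+U^\alpha=0$. Differential equations and inequalities are always understood in $\{t>0\}$.

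The first lemma uses weighted spherical means, as in \cite{HL}.

\begin{lemma}\label{mp}
Let $V$ be admissible in $\Omega$, with $LV\le0$.
\begin{itemize}
\item[(i)] If $\Omega$ is connected and $V$ attains its minimum in $\Omega$, then $V$ is constant.
\item[(ii)] Suppose that $V\in C(\overline\Omega)$, that $V\ge0$ on $\overline\Omega\setminus\Omega$, and that $\liminf_{|X|\to\infty}V\ge0$ if $\Omega$ is unbounded. Then $V\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we show that the set of minimum points is open. Where $t>0$ this is the classical strong maximum principle. So suppose that the minimum is attained at the origin and that $\{|X|\le R,\ t\ge0\}\subset\Omega$. Given $0\le\eta\in C_c^\infty(0,R)$, let $\varphi(X)=\int_{|X|}^\infty s^{1-N}\eta(s)\,ds$. Then $\varphi\ge0$ and $L\varphi=-|X|^{1-N}\eta'(|X|)$. In Green's formula on $\{t>\epsilon\}$, the boundary term $t^A(\varphi V_t-V\varphi_t)$ tends to zero uniformly with $\epsilon$. Hence $\int t^AVL\varphi\le0$. This says that $\int\overline V\eta'\ge0$, where $\overline V(s)$ is the mean of $V$ over the half sphere $|X|=s$ with weight $t^A$. Thus $\overline V$ is nonincreasing, $\overline V\le V(0)$, and $V=V(0)$ for $|X|<R$.

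In (ii), a negative infimum would be attained in $\Omega$. By (i), $V$ would equal it on a whole component of $\Omega$, contrary to the hypotheses.
\end{proof}

If $N>2$, then $L|X|^{-2m}=0$. So by (ii), a positive admissible supersolution $V$ in $\{|X|>R\}$, continuous and positive up to $|X|=R$, satisfies
\begin{equation}\label{lower}
V\ge c_0|X|^{-2m}\quad\text{for }|X|\ge R,\text{ with some }c_0>0 .
\end{equation}

\begin{lemma}\label{grad}
Let $U\in C^2(\Rp)\cap C(\cRp)$, with $LU$ bounded on bounded sets. Then $t|\nabla U|\to0$ as $t\to0$, locally uniformly in $x$. In particular $U$ is admissible if $a\ge1$. Whenever $U$ is admissible, $\nabla_xU$ is bounded on bounded sets.
\end{lemma}

\begin{proof}
The interior gradient estimate in the ball $B=B_{t/2}(X)$ gives
\[
t|\nabla U(X)|\le C\big(\operatorname{osc}_BU+t^2\sup\nolimits_B|LU|\big),
\]
and the first two assertions follow. For the last one we use odd reflection, as in \cite[Section 3.4]{GT}. Take a point in a given bounded set and translate it to $(0,t_0)$. Write $x=(x_1,x')$ and, on $\Omega=\{0<x_1<1,\ |x'|<1,\ |t^2-t_0^2|<1,\ t\ge0\}$, set
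\begin{gather*}
V=U(x_1,x',t)-U(-x_1,x',t),\\
\varphi=M\big(|x'|^2+(t^2-t_0^2)^2\big)+Kx_1(2-x_1).
\end{gather*}
Choose $M\ge\sup|V|$ and then $K\ge M$ so large that $L\varphi\le-\sup|LV|$. Both constants depend only on $U$ and the bounded set. Lemma \ref{mp} gives $|V|\le\varphi$, and so $|U_{x_1}(0,t_0)|\le K$.
\end{proof}

We shall also regard $\Rp$ as hyperbolic space, with metric $t^{-2}|dX|^2$ and Laplacian $\Delta_{\mathbb H}=t^2\Delta_X-(n-1)t\partial_t$. Since $A=2m+1-n$,
\begin{equation}\label{hyp}
t^{m+2}LU=\big(\Delta_{\mathbb H}+m(n-m)\big)(t^mU).
\end{equation}
Identify $x\in\R^n$ with $(x,0)$ and define
\[
X^{x,\lambda}=x+\frac{\lambda^2(X-x)}{|X-x|^2},\qquad
U_{x,\lambda}(X)=\Big(\frac\lambda{|X-x|}\Big)^{2m}U(X^{x,\lambda}).
\]
The inversion $X\mapsto X^{x,\lambda}$ is a hyperbolic reflection, and $t^mU_{x,\lambda}$ is the composition of $t^mU$ with it. So \eqref{hyp} gives
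\begin{equation}\label{kelvin}
LU_{x,\lambda}(X)=\Big(\frac\lambda{|X-x|}\Big)^{2m+4}(LU)(X^{x,\lambda}).
\end{equation}
If $U$ is admissible and as in Lemma \ref{grad}, then $U_{x,\lambda}$ is admissible away from $x$. Indeed, for $x=0$ and $X^*=X^{0,\lambda}$,
\[
\partial_tU_{0,\lambda}(X)=\frac{\lambda^{2m}}{|X|^{2m+2}}\Big(\lambda^2U_t(X^*)-2t\big(mU(X^*)+X^*\cdot\nabla U(X^*)\big)\Big),
\]
and $X^*\cdot\nabla U(X^*)$ is locally bounded.

\section{The proof for Theorems \ref{thm1} and \ref{thm2}}

We allow a weight $t^\kappa$ in the equation, which is needed only for Theorem \ref{thm2}.

\begin{proposition}\label{spheres}
Let $a>0$, $\kappa\ge0$, $\alpha>1$ and $\tau:=4+2\kappa-2m(\alpha-1)\ge0$. Let $U\not\equiv0$ be a nonnegative admissible solution of $LU+t^\kappa U^\alpha=0$ in $\cRp$. Then $N>2$, $\tau=0$, and $w=t^mU$ depends only on the hyperbolic distance from some point of $\Rp$.
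\end{proposition}

\begin{proof}
By Lemma \ref{mp}, $U>0$ on $\cRp$. If $N\le2$, let $\Gamma=|X|^{2-N}$ for $N<2$ and $\Gamma=\log|X|$ for $N=2$. Lemma \ref{mp}(ii) gives $U+\epsilon\Gamma\ge\min_{|X|\le1}U$ in $\{|X|>1\}$ for every $\epsilon>0$. So $U$ attains its minimum and is a positive constant, which is absurd. Hence $N>2$.

\emph{Step 1. For each $x$ and all small $\lambda$, $U\ge U_{x,\lambda}$ in $\{|X-x|\ge\lambda\}$.}
Take $x=0$ and write $U_\lambda=U_{0,\lambda}$. By Lemma \ref{grad}, $X\cdot\nabla U\to0$ as $X\to0$. So $|X|^mU$ is nondecreasing along rays in some half ball $|X|\le R$, which gives the inequality for $\lambda\le|X|\le R$. For $|X|\ge R$ it follows from \eqref{lower} and $U_\lambda\le\lambda^{2m}|X|^{-2m}\max_{|X|\le R}U$.

Let $\bar\lambda(x)\in(0,\infty]$ be the supremum of those $\lambda'$ for which the inequality holds for all $\lambda\le\lambda'$.

\emph{Step 2. If $\bar\lambda=\bar\lambda(x)<\infty$, then $U\equiv U_{x,\bar\lambda}$ and $\tau=0$.}
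Again take $x=0$. By \eqref{kelvin}, $V_\lambda=U-U_\lambda$ satisfies
\begin{equation}\label{diff}
LV_\lambda=t^\kappa\big((\lambda/|X|)^\tau U_\lambda^\alpha-U^\alpha\big)\le t^\kappa(U_\lambda^\alpha-U^\alpha)\quad\text{for }|X|>\lambda .
\end{equation}
Suppose $V_{\bar\lambda}\not\equiv0$. Then $V_{\bar\lambda}>0$ for $|X|>\bar\lambda$ by Lemma \ref{mp}. Fix $\delta\in(0,1)$. By \eqref{lower}, $|X|^{2m}V_{\bar\lambda}$ has a positive lower bound on $|X|\ge\bar\lambda+\delta$. On that set $|X|^{2m}U_\lambda$ is continuous in $\lambda$, uniformly in $X$. So for $\lambda$ slightly larger than $\bar\lambda$, the set $\Omega=\{|X|>\lambda,\ V_\lambda<0\}$ lies in $\{|X|<\bar\lambda+\delta\}$.

If $\Omega\ne\emptyset$, let $M=\sup_\Omega|V_\lambda|>0$. By \eqref{diff}, $LV_\lambda\le CM$ in $\Omega$, with $C$ independent of $\delta$ and $\lambda$. The function $\varphi=\delta^2-(|X|-\lambda)^2$ satisfies $0\le\varphi\le\delta^2$ and $L\varphi\le-2$ in $\Omega$. Lemma \ref{mp} gives $V_\lambda+CM\varphi\ge0$, so $M\le C\delta^2M$. Thus $\Omega$ is empty if $\delta$ was chosen small, contrary to the definition of $\bar\lambda$. Hence $V_{\bar\lambda}\equiv0$, and \eqref{diff} forces $\tau=0$.

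\emph{Step 3. $\bar\lambda(x)<\infty$ for every $x$.}
If $\bar\lambda(x)=\infty$ for one $x$, then $|X|^{2m}U\to\infty$ as $|X|\to\infty$. By Step 2, $\bar\lambda\equiv\infty$. Letting the centers tend to infinity, the inequality of Step 1 compares $U$ with its reflection in any vertical hyperplane, in both directions. So $U=U(t)$. The same inequality on the axis $x=0$ shows that $w=t^mU$ is nondecreasing. On the other hand $U$ is decreasing, with
\[
-t^AU'(t)=\int_0^ts^{A+\kappa}U^\alpha\,ds\ge\frac{t^{A+\kappa+1}U(t)^\alpha}{A+\kappa+1}.
\]
Integration gives $U^{\alpha-1}\le Ct^{-2-\kappa}$, that is, $w^{\alpha-1}\le Ct^{-\tau/2}$. This is impossible if $\tau>0$.

If $\tau=0$, then by \eqref{hyp} $w$ solves $\ddot w-n\dot w+m(n-m)w+w^\alpha=0$ in the variable $\log t$. The energy
\[
E=\tfrac12\dot w^2+\tfrac12m(n-m)w^2+\tfrac1{\alpha+1}w^{\alpha+1}
\]
is nondecreasing and tends to $0$ as $t\to0$, so $E\ge0$. As $t\to\infty$, the bounded monotone function $w$ tends to an equilibrium $w_\infty>0$, and $\dot w\to0$ along a sequence. Along it $E\to(\frac1{\alpha+1}-\frac12)w_\infty^{\alpha+1}<0$, a contradiction.

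\emph{Step 4.} By Steps 2 and 3, $\tau=0$ and $w$ is invariant under the reflection in each half sphere $|X-x|=\bar\lambda(x)$. In particular $w\le Ct^m(1+|X|^2)^{-m}$, so $w$ tends to zero at infinity in hyperbolic space. Its maximum points form a nonempty compact set, which lies in a unique smallest closed hyperbolic ball. The center $X_0$ of that ball is fixed by every isometry preserving $w$. So all our half spheres pass through $X_0$. Their normals $X_0-x$ at $X_0$ span all nonhorizontal lines. Hence the reflections generate a dense subgroup of the isotropy group $O(n+1)$ of $X_0$, and $w$ is radial about $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1) and of Theorem \ref{thm2}]
For $\kappa=0$, the condition $\alpha<\alpha^*$ means $\tau>0$. So Proposition \ref{spheres} gives Theorem \ref{thm1}(1).

Let $a=0$ and $u\in C^2(\cRp)$. On $y=0$ the equation reads $\Delta_xu+u^\alpha=0$. Hence $u(\cdot,0)=0$, by \cite{GS} if $n\ge3$, and because nonnegative superharmonic functions are constant if $n\le2$. Therefore $U=u/t^2$ is continuous on $\cRp$. It solves
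\[
\Delta_XU+\frac3tU_t+t^{2\alpha-2}U^\alpha=0,
\]
and it is admissible by Lemma \ref{grad}. Apply Proposition \ref{spheres} with $2$ in place of $a$ and $\kappa=2\alpha-2$. Here $\tau=n+2-\alpha(n-2)>0$, so $U\equiv0$.

For $a<0$ and $n\ge3$, take $u=\big(\sqrt{n(n-2)}/(1+|x|^2)\big)^{(n-2)/2}$, which does not depend on $y$.
\end{proof}

From now on $N>2$ and $\alpha=\alpha^*=1+\frac2m$. For positive $v$, equation \eqref{prof} can be written
\begin{equation}\label{divform}
\big(\rho^n(1-\rho^2)^av'\big)'=\rho^n(1-\rho^2)^{a-1}\big(m(m+1)v-v^\alpha\big).
\end{equation}

\begin{lemma}\label{reduce}
{\rm(i)} A solution $v\in C^2([0,1))\cap C([0,1])$ of \eqref{prof}, positive on $[0,1]$, is a profile if and only if $(1-\rho^2)^av'\to0$ as $\rho\to1$.

{\rm(ii)} The nonzero regular solutions of \eqref{main} are exactly the functions \eqref{family} with $v$ a profile. They lie in $C^\infty(\cRp)$, and each of them determines $(v,\lambda,x_0)$.
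\end{lemma}

\begin{proof}
(i) The condition is clearly necessary. If it holds, integrate \eqref{divform} from $\rho$ to $1$. With $s=1-(1-\rho)\theta$ we get
\[
v'(\rho)=\frac1{\rho^n(1+\rho)^a}\int_0^1\theta^{a-1}s^n(1+s)^{a-1}\big(v^\alpha-m(m+1)v\big)(s)\,d\theta .
\]
By induction on the number of derivatives, $v\in C^\infty((0,1])$.

(ii) Let $X_0=(x_0,\lambda)$ be the point given by Proposition \ref{spheres}, and let $d$ be the hyperbolic distance from it. Then $\cosh d=(\lambda^2+t^2+|x-x_0|^2)/(2\lambda t)$. By \eqref{hyp}, the equation for a radial function $w=t^mU$ is
\[
w''+n\coth d\;w'+m(n-m)w+w^\alpha=0 .
\]
The substitution $w=(\cosh d)^{-m}v(\rho)$, $\rho=\tanh d$, turns this into \eqref{prof} and gives \eqref{family}. After translation and scaling, $X_0=(0,1)$. For $0<t\le1$ we then have $U(0,t)=(1+\rho)^mv(\rho)$ with $\rho=\frac{1-t^2}{1+t^2}$. So $v$ has a positive limit at $\rho=1$, and $t^AU_t\to0$ gives $(1-\rho^2)^av'\to0$. By (i), $v$ is a profile.

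Conversely, a profile has $v'(0)=0$, so \eqref{family} defines a positive $C^2$ solution in $\Rp$. It is smooth inside by elliptic regularity, and smooth up to $y=0$ because $v$ is smooth at $\rho=1$. Finally, a positive function tending to zero at infinity in hyperbolic space cannot be radial about two different points, since it would then be invariant under a translation. So $u$ determines $X_0$, and hence $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2) and (3)]
Part (3) follows from Lemma \ref{reduce} and Theorem \ref{thm3}. For (2) we must show that profiles are constant when $A\ge0$. We use a one-dimensional weighted form of Obata's identity \cite{O}; compare \cite{GS,BV}.

Put $\varphi(\theta)=v(\sin\theta)^{-1/m}$ on $[0,\frac\pi2]$, so that $\varphi'(0)=\varphi'(\frac\pi2)=0$. Let
\[
e_1=\varphi'',\quad e_2=\varphi'\cot\theta,\quad e_3=-\varphi'\tan\theta,\quad S=\frac{e_1+ne_2+Ae_3}N .
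\]
These functions are bounded, and $N=1+n+A$. Equation \eqref{prof} becomes $N\varphi S=\frac N2(\varphi'^2-\varphi^2)+\frac1m$. Differentiating it gives $S'+\varphi'=\varphi'(e_1-S)/\varphi$. Also $\varphi'e_j'=e_1e_j-e_j^2-\varphi'^2$ for $j=2,3$. With $J=\varphi^{1-N}\sin^n\theta\cos^A\theta$, these relations yield
\[
\big(J\varphi'(e_1-S)\big)'=J\big((e_1-S)^2+n(e_2-S)^2+A(e_3-S)^2\big).
\]
The left side has integral zero. Since $A\ge0$, we get $e_1=e_2$, so $\varphi'=C\sin\theta$. Now $\varphi'(\frac\pi2)=0$ gives $C=0$. Thus $v=v_0$, and \eqref{family} is \eqref{bubble}.
\end{proof}

\section{Uniqueness of the profiles and the application to self-similar blow-up}

In this section we prove Theorem \ref{thm3}. From Section 3 we use only Lemma \ref{reduce}(i). Under \eqref{range}, the number $a=m+1-\frac n2$ lies in $(0,\frac12)$. Put
\[
\beta=1-2a\in(0,1),\qquad\text{so that}\quad\mu=m(m+\beta).
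\]

\subsection{Shooting}

The material in this subsection is essentially that of \cite{BMW,DD}, in different coordinates. For $\xi>0$, a contraction argument for the integrated form of \eqref{divform} gives a unique local solution $v(\rho;\xi)$ with $v(0)=\xi$ and $v'(0)=0$. Both $v$ and $v'$ are $C^1$ in $(\rho,\xi)$. Set
\[
\rho=\frac1{\cosh\sigma},\qquad W(\sigma)=\frac{v(\rho)}{v_\infty(\rho)},\qquad c=\coth\sigma .
\]
Then $\rho=0$ corresponds to $\sigma=\infty$, $\rho=1$ corresponds to $\sigma=0$, and \eqref{prof} becomes
\begin{equation}\label{W}
W''-\beta cW'+f(W)=0,\qquad f(W)=\mu(W^\alpha-W).
\end{equation}
As $\sigma\to\infty$ we have $W\sim Ce^{-m\sigma}$, $W'\sim-mW$ and $W''\sim m^2W$. Let
\[
G(W)=\int_1^Wf\ge0,\qquad H_0=G(0),\qquad H=\tfrac12W'^2+G(W).
\]
Then $H'=\beta cW'^2$ and $H\to H_0$ at infinity, so $H<H_0$. Consequently, as $\sigma$ decreases, $W$ stays in a compact subset of $(0,\infty)$ and exists on all of $(0,\infty)$.

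With $Y=(\sinh\sigma)^{-\beta}W'$, equation \eqref{W} is the system
\begin{equation}\label{sys}
W'=(\sinh\sigma)^\beta Y,\qquad Y'=-(\sinh\sigma)^{-\beta}f(W).
\end{equation}
Its coefficients are integrable at $\sigma=0$. Therefore $(W,Y)$ extends continuously to $\sigma=0$, is $C^1$ in $\xi$ on $[0,\infty)$, and by uniqueness never equals $(1,0)$. In particular $H>0$ on $[0,\infty)$. By Lemma \ref{reduce}(i), $v(\cdot;\xi)$ is a profile if and only if $Y(0)=0$.

Let $\vartheta(\sigma;\xi)$ be the polar angle of $(W-1,Y)$, normalized to tend to $-\pi$ as $\sigma\to\infty$. Since $(W-1)f(W)>0$ for $W\ne1$, \eqref{sys} shows that $\vartheta$ is strictly decreasing in $\sigma$. The function $\Theta(\xi)=\vartheta(0;\xi)>-\pi$ is $C^1$. So $v(\cdot;\xi)$ is a profile exactly when $\Theta(\xi)=k\pi$ for an integer $k\ge0$, and then $v-v_\infty$ has exactly $k+1$ zeros in $(0,1)$.

\begin{lemma}\label{exist}
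$\Theta(v_0)=0$, and $\Theta(\xi)\to\infty$ as $\xi\to\infty$.
\end{lemma}

\begin{proof}
Since $m(m+1)>\mu$, the constant profile $v_0$ meets $v_\infty$ exactly once. As $\xi\to\infty$, $\xi^{-1}v(\xi^{-1/m}s;\xi)$ converges locally uniformly to the solution of $Q''+\frac nsQ'+Q^\alpha=0$, $Q(0)=1$, $Q'(0)=0$. The function $\widetilde W=\mu^{-m/2}s^mQ(s)$, $s=e^{-\sigma}$, solves \eqref{W} with $c$ replaced by $1$. By the monotonicity of $H$ it is positive, defined on $\R$, and tends to the equilibrium $1$ as $\sigma\to-\infty$. This equilibrium is a focus, because $\beta^2<4f'(1)=8(m+\beta)$. So $\widetilde W-1$ changes sign infinitely often, and the number of zeros of $W-1$ tends to infinity with $\xi$.
\end{proof}

Everything now rests on the following transversality statement.

\begin{proposition}\label{trans}
If $v(\cdot;\xi)$ is a profile, then $(W(0)-1)\,\partial_\xi Y(0)>0$. Equivalently, $\Theta'(\xi)>0$.
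\end{proposition}

\subsection{The proof of Proposition \ref{trans}}

Fix $\xi$ with $Y(0)=0$, and let $W_0=W(0)\ne1$. We use the functions
\[
\chi=\frac{2G}f,\qquad D=\frac{d\chi}{dW}-1=1-\frac{2Gf'}{f^2}
\]
of $W\in(0,\infty)$, which are familiar from the study of period functions \cite{Ch}. They are smooth, and $\chi$ has the sign of $W-1$. Below, $f$, $f'=df/dW$, $G$, $\chi$ and $D$ are evaluated at $W(\sigma)$, and all other primes denote derivatives in $\sigma$. Lemma \ref{calc} in the Appendix gives
\begin{equation}\label{Dfacts}
\begin{gathered}
-1\le D\le0\quad\text{for }W\ge1,\qquad 0<D<\frac{H_0}{H_0-G}\quad\text{for }W<1,\\
D\text{ and }|f|D\text{ are nonincreasing functions of }W\in(0,1).
\end{gathered}
\end{equation}
Introduce
\begin{gather*}
h=\frac1{\cosh^2\sigma}=1-\frac1{c^2},\qquad\nu=ch=c-\frac1c,\qquad b=\frac{\beta cW'^2}{2H},\qquad\Phi=\frac{H_0}{H_0-H},\\
\omega=W'^2-\chi W''=2H-\beta c\chi W',\qquad r=\frac\omega{2H}.
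\end{gather*}
We have
\begin{equation}\label{basic}
\begin{gathered}
c'=-c\nu,\qquad h'=-\frac{2h}c,\qquad\frac{\nu'}\nu=-c-\frac1c,\qquad\Phi'=2b\Phi(\Phi-1),\\
0\le b\le\beta c<c,\qquad h<1<\Phi,\qquad-1\le D<\Phi .
\end{gathered}
\end{equation}
Differentiating $\omega=2H-\beta c\chi W'$ gives
\begin{equation}\label{omega}
\omega'=\beta c\,(\omega+\nu\chi W'-DW'^2),\qquad r'=(\beta c-2b)r+\nu(1-r)-bD .
\end{equation}
As $\sigma\to0$, \eqref{sys} gives $W'\sim-\frac{f(W_0)}{1-\beta}\sigma$ and $W''\to-\frac{f(W_0)}{1-\beta}$. As $\sigma\to\infty$, $\chi\sim-2H_0/(\mu W)$. Hence
\begin{equation}\label{rlim}
r(0+)=\frac1{1-\beta}>1,\qquad r(\infty)=\frac{m^2}\mu>0 .
\end{equation}

\begin{lemma}\label{rpos}
$r>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Wherever $\omega\le0$ we have $\chi W'>0$. Where $\chi W'>0$, set $K=DW'/(\nu\chi)$. Then \eqref{omega} reads
\begin{equation}\label{K}
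\big((\sinh\sigma)^{-\beta}\omega\big)'=(\sinh\sigma)^{-\beta}\beta c\nu\chi W'\,(1-K).
\end{equation}
We claim that $K'>0$ at every point where $\omega\le0$ and $K\ge1$. At such a point $D>0$, so $W<1$ and $W'<0$. Write
\[
K=|f|D\cdot\frac{|W'|}{2\nu G}.
\]
By \eqref{Dfacts}, the first factor is positive and has a nonnegative $\sigma$-derivative. The two expressions for $\omega\le0$ give $W'/\chi\le W''/W'$ and $W'/\chi\le\beta c$. So the logarithmic derivative of the second factor is
\[
\frac{W''}{W'}+c+\frac1c-\frac{2W'}\chi\ge(1-\beta)c+\frac1c>0 .
\]
This proves the claim.

Suppose that $s$ is the first zero of $\omega$. Then $\omega'(s)\le0$, so $K(s)\ge1$ and $K'(s)>0$. Let $(s,s')$ be the maximal interval on which $\chi W'>0$ and $K>1$. On it $(\sinh\sigma)^{-\beta}\omega$ is negative and decreasing by \eqref{K}, and $K$ is increasing by the claim. If $s'$ were finite, both strict inequalities would persist at $s'$. So $\omega<0$ on $(s,\infty)$, which contradicts \eqref{rlim}.
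\end{proof}

Let $Z=-m\xi\,\partial_\xi W$. It solves
\begin{equation}\label{Z}
Z''-\beta cZ'+f'Z=0,\qquad Z\sim-mW,\quad Z'\sim m^2W\quad\text{as }\sigma\to\infty .
\end{equation}
We compare $(Z,Z')$ with the vectors $(W',W'')$ and $(\chi,W')$, which are independent by Lemma \ref{rpos}. Set
\[
P=W''Z-W'Z',\qquad R=W'Z-\chi Z',\qquad z=\frac{\nu R}P\quad\text{where }P\ne0 .
\]
From $\omega Z=W'R-\chi P$ we get $r\beta cW'Z=bR-(1-r)P$. Hence
\[
I:=fZ+W'Z'=\beta cW'Z-P=\frac{bR-P}r .
\]
Using \eqref{W}, \eqref{Z} and $f-\chi f'=fD$, we find
\begin{equation}\label{PR}
P'=\beta cP-\beta c\nu W'Z=\beta cP-\nu(P+I),\qquad R'=\beta cR-DI .
\end{equation}
So $(R/P)'=z+(z-D)I/P$, and $z$ satisfies the Riccati equation
\begin{equation}\label{ric}
z'=-\frac{2z}c+\frac{(z-D)(bz-\nu)}r .
\end{equation}

\begin{lemma}\label{cone}
Let $\Psi=h+r(\Phi-h)$. On $(0,\infty)$,
\begin{equation}\label{inv}
P>0,\qquad z>\min\{\Phi,\Psi\},\qquad z>D .
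\end{equation}
\end{lemma}

\begin{proof}
Note that $\Psi>0$ and that $\Psi-\Phi$ has the sign of $r-1$.

\emph{Step 1. \eqref{inv} holds for large $\sigma$.}
By \eqref{PR},
\[
\big((\sinh\sigma)^{-\beta}P\big)'=-\beta(\sinh\sigma)^{-\beta-2}W'Z .
\]
Integrating from infinity gives $P\sim\beta\nu m^2W^2/(2m+\beta+2)>0$. Moreover $R\to2H_0m^2/\mu$ and $H_0-H\sim\frac12\beta mW^2$. With $\Lambda=2H_0/(\mu W^2)\to\infty$ we obtain
\[
z\sim\frac{2m+\beta+2}\beta\,\Lambda,\qquad\Psi\sim\frac m\beta\,\Lambda,\qquad D\sim\Lambda .
\]

\emph{Step 2. At any point where $P>0$, the following hold.}
\begin{itemize}
\item[(i)] If $r\ge1$ and $z=\Phi$, then $z'<\Phi'$.
\item[(ii)] If $r\le1$ and $z=\Psi\ge D$, then $z'<\Psi'$.
\item[(iii)] If $r<1$ and $z=D>0$, then $z'<\frac d{d\sigma}D$.
\end{itemize}

In case (i), $0<(\Phi-D)/r\le2\Phi$ by \eqref{basic}. If $b\Phi\le\nu$, then \eqref{ric} gives $z'<0\le\Phi'$. Otherwise
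\[
z'\le-\frac{2\Phi}c+2\Phi(b\Phi-\nu)=2\Phi(b\Phi-c)<2\Phi(b\Phi-b)=\Phi' .
\]

In case (ii), $z-h=r(\Phi-h)>0$. Since $\nu\ge bh$, we have $bz-\nu\le b(z-h)$. As $z\ge D$, \eqref{ric} and \eqref{basic} give
\begin{equation}\label{a1}
\frac{(z-h)'}{z-h}\le-\frac2c+\frac{b(z-D)}r=-\frac2c+b(\Phi-h)+\frac{b(h-D)}r .
\end{equation}
From \eqref{omega}, with $\beta c\ge b$, $\nu\ge bh$ and $r\le1$,
\begin{equation}\label{a2}
\frac{r'}r\ge-b-bh+\frac{b(h-D)}r .
\end{equation}
Finally $1/c=c(1-h)>b(1-h)$, so
\begin{equation}\label{a3}
\frac{(\Phi-h)'}{\Phi-h}+\frac2c=\frac{2\Phi\big(b(\Phi-1)+1/c\big)}{\Phi-h}>2b\Phi .
\end{equation}
Adding \eqref{a2} and \eqref{a3} and subtracting \eqref{a1}, we get
\[
\frac{(\Psi-h)'}{\Psi-h}-\frac{(z-h)'}{z-h}>b(\Phi-1)\ge0 ,
\]
which proves (ii).

In case (iii), $D>0$ gives $W<1$, and $r<1$ gives $\chi W'>0$. So $W'<0$, and $\frac d{d\sigma}D\ge0$ by \eqref{Dfacts}. But $z'=-2z/c<0$.

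\emph{Step 3.} Let $(s,\infty)$ be the maximal interval on which \eqref{inv} holds, and suppose $s>0$. On this interval $R>0$, so \eqref{PR} gives
\[
P'=\Big(\beta c+\frac{\nu(1-r)}r\Big)P-\frac{\nu b}rR\le CP\quad\text{on }(s,s+1].
\]
Hence $P(s)\ge e^{-C}P(s+1)>0$, and $z$ is smooth near $s$. At $s$ the last two inequalities of \eqref{inv} hold in the weak sense, and at least one is an equality.

If $z=\min\{\Phi,\Psi\}$ at $s$, apply (i) when $r(s)>1$, (ii) when $r(s)<1$, and both when $r(s)=1$. In each case $z<\min\{\Phi,\Psi\}$ just to the right of $s$, a contradiction. Otherwise $z=D>\min\{\Phi,\Psi\}>0$ at $s$. Since $D<\Phi$, this forces $r(s)<1$. Then (iii) gives $z<D$ just to the right of $s$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Let
\[
\ell=\lim_{\sigma\to0}(\sinh\sigma)^{-\beta}Z'=-m\xi\,\partial_\xi Y(0).
\]
By \eqref{rlim} and Lemma \ref{cone}, $R>0$ and $z>\Phi$ for small $\sigma$.

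Suppose $\ell=0$. Then $Z(0)\ne0$, by uniqueness for the linearization of \eqref{sys}. By \eqref{Z}, $Z'/\sigma\to-f'(W_0)Z(0)/(1-\beta)$. Since $\nu\sim1/\sigma$,
\[
P\to-\frac{f(W_0)Z(0)}{1-\beta},\qquad\nu R\to-\frac{(f-\chi f')(W_0)\,Z(0)}{1-\beta}.
\]
Thus $z\to D(W_0)$. But $D(W_0)<H_0/(H_0-G(W_0))=\Phi(0)$ by \eqref{Dfacts}, contradicting $z>\Phi$.

So $\ell\ne0$. Since $W'=O(\sigma)$ and $\beta<1$, we have $R\sim-\chi(W_0)\,\ell\,\sigma^\beta$. Now $R>0$ gives $(W_0-1)\ell<0$, which is the assertion. Finally, $\Theta'(\xi)=\partial_\xi Y(0)/(W_0-1)$ because $Y(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{trans}, $\Theta'>0$ wherever $\Theta\in\pi\mathbb Z$. So $\Theta$ takes each value $k\pi$ at most once. By Lemma \ref{exist} it takes each value $k\pi$, $k\ge0$, at exactly one point $\xi_k$. By continuity, $v_0=\xi_0<\xi_1<\cdots$ and $\xi_k\to\infty$. The profiles are therefore exactly the functions $v_k=v(\cdot;\xi_k)$.

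Any nonzero solution $v\in C^2([0,1])$ of \eqref{prof} has $v'(0)=0$, and so $v(0)\ne0$ by local uniqueness. After a change of sign it equals some $v(\cdot;\xi)$, which is positive on $[0,1]$. So it is one of the $v_k$.

A solution of the linearized equation that is $C^2$ at $\rho=0$ is a multiple of $\partial_\xi v(\cdot;\xi_k)$. If this function were $C^2$ at $\rho=1$, we would have $Z'=O(\sigma)$ and hence $\ell=0$. This was excluded above.
\end{proof}

\section{Appendix}

Here we prove the inequalities \eqref{Dfacts}. Primes now denote derivatives in $W$.

\begin{lemma}\label{calc}
Let $\alpha>1$, $\mu>0$, $f=\mu(W^\alpha-W)$, $G=\int_1^Wf$, $H_0=G(0)$ and $D=1-2Gf'/f^2$. Then $-1\le D\le0$ on $[1,\infty)$. On $(0,1)$, the functions $D$ and $|f|D$ are positive and nonincreasing, and $D<H_0/(H_0-G)$.
\end{lemma}

\begin{proof}
We may take $\mu=1$. Put $\zeta=W^{\alpha-1}$, so that $f'=\alpha\zeta-1$. For $\zeta>1/\alpha$ let
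\[
q=-\frac{ff''}{f'^2}=\frac{\alpha(1-\zeta)}{\alpha\zeta-1}\cdot\frac{(\alpha-1)\zeta}{\alpha\zeta-1}.
\]
Since $(f^2/f')'=(2+q)f$, we have for $W\ne1$ in this range
\begin{equation}\label{avg}
\frac1{1-D}=\frac{f^2/f'}{2G}=1+\frac12\,\frac{\int_1^Wqf}{\int_1^Wf}.
\end{equation}
For $W\ge1$ we have $-1\le q\le0$, so \eqref{avg} gives $-1\le D\le0$.

For $1/\alpha<\zeta<1$, both factors of $q$ are positive and decreasing. Hence the average of $q$ over $(W,1)$ in \eqref{avg} is positive and decreasing, and so is $D$. Since $|f|$ decreases there, so does $|f|D$.

For $\zeta\le1/\alpha$ we have $f'\le0$. There $f^2D=f^2-2Gf'$ is positive, with derivative $-2Gf''<0$, while $|f|$ is nondecreasing. So $D$ and $|f|D$ are again positive and decreasing.

Finally, $H_0-G=W^2\big(\frac12-\frac\zeta{\alpha+1}\big)>0$ on $(0,1)$, and there
\begin{gather*}
\frac{H_0}{H_0-G}-D=\frac{G\,\big(f^2+2(H_0-G)f'\big)}{(H_0-G)f^2},\\
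f^2+2(H_0-G)f'=\frac{\alpha-1}{\alpha+1}\,W^2\zeta(\alpha-\zeta)>0 .
\end{gather*}
This proves the last inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M.-F. Bidaut-V\'eron and L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991), 489--539.

\bibitem{BMW} P. Bizo\'n, D. Maison and A. Wasserman, Self-similar solutions of semilinear wave equations with a focusing nonlinearity, Nonlinearity 20 (2007), 2061--2074; arXiv:math/0702156.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{Ch} C. Chicone, The monotonicity of the period function for planar Hamiltonian vector fields, J. Differential Equations 69 (1987), 310--321.

\bibitem{Co} C. V. Coffman, Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions, Arch. Rational Mech. Anal. 46 (1972), 81--95.

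\bibitem{DD} W. Dai and T. Duyckaerts, Self-similar solutions of energy-supercritical focusing wave equations in all dimensions, arXiv:2004.08802.

\bibitem{DSWZ} J. Dou, L. Sun, L. Wang and M. Zhu, Divergent operator with degeneracy and related sharp inequalities, arXiv:1910.13924.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{H} G. Huang, A Liouville theorem of degenerate elliptic equation and its application, arXiv:1211.2520.

\bibitem{HL} G. Huang and C. Li, A Liouville theorem for high order degenerate elliptic equations, arXiv:1407.7978.

\bibitem{KW} O. Kavian and F. B. Weissler, Finite energy self-similar solutions of a nonlinear wave equation, Comm. Partial Differential Equations 15 (1990), 1381--1420.

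\bibitem{Kim} J. Kim, Self-similar blow up for energy supercritical semilinear wave equation, arXiv:2211.13699.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LZ} Y. Y. Li and L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003), 27--87.

\bibitem{LZhu} Y. Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, Duke Math. J. 80 (1995), 383--417.

\bibitem{O} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, J. Differential Geom. 6 (1971), 247--258.

\bibitem{WZ} L. Wang and M. Zhu, Liouville theorems on the upper half space, arXiv:1902.05187.

\end{thebibliography}

\end{document}
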